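# Random Utility with Many Divisible Goods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize, locally in prices, the cross-sectional distributions of demand or supply for several divisible goods that can be generated by maximizing agents with quasilinear objectives and unrestricted heterogeneity. Two conditions are necessary. The first is a law of demand for every monotone transformation of the chosen bundle. The second restricts second price derivatives of second moments, which identify the average $2\times2$ minors of the individual substitution matrices. Together with symmetry of the mean price responses, strict versions of the two conditions at one price are sufficient in a neighborhood of that price. Unlike in discrete choice, there are no inequalities of higher order. The second condition is semidefinite for up to four goods and has no semidefinite representation for five or more. We also show that local rationalizability at every price does not imply global rationalizability.

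## 1. Introduction

Empirical work on consumers and firms usually observes the distribution of choices at each price, but does not follow any agent across prices. A basic question is which families of distributions are consistent with maximization. Conditions on price derivatives answer it in two cases. For finitely many alternatives and no income effects, the Williams–Daly–Zachary–McFadden theorem requires symmetric price responses and alternating signs of cross derivatives of all orders. For one divisible good and a numeraire, each quantile of demand must satisfy the Slutsky inequality (Hausman and Newey, 2016). For several divisible goods, the literature provides necessary conditions, and Kono (2025) describes the characterization as largely open.

We solve the local problem for any number of divisible goods when there are no income effects. This covers price-taking firms with arbitrary technologies and consumers with quasilinear utility. The answer involves a restriction that conditions on first derivatives cannot detect.

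To see where it comes from, consider a firm $\omega$ with a smooth supply $q^\omega(p)$ of two goods. Its substitution matrix $S^\omega=D_pq^\omega$ is symmetric and positive semidefinite. The determinant of this matrix is nonlinear in slopes that are never observed. However, symmetry makes it a second derivative of products of quantities, so that

$$
\underbrace{\mathbb E[\det S^\omega]}_{\text{individual slopes}}
=\underbrace{\partial_1\partial_2\mathbb E[q_1^\omega q_2^\omega]-\tfrac12\partial_2^2\,\mathbb E[(q_1^\omega)^2]-\tfrac12\partial_1^2\,\mathbb E[(q_2^\omega)^2]}_{\text{cross-sectional moments}} .
$$

The right-hand side must therefore be nonnegative. With more goods it becomes a tensor, which we call the *curvature* of the second moments.

Our main result, Theorem 1, shows that this restriction completes the local theory. Suppose that the mean has a symmetric Jacobian, and that a first-order inequality and the curvature condition hold strictly at one price. Then a single population reproduces the observed distributions exactly at all nearby prices. The proof writes the data as a mixture of choice problems with three alternatives.

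The theorem has three limits. It does not allow income effects. It does not decide individual boundary cases, although Corollary 1 shows that all of them are limits of locally rationalizable families. Finally, it is local, and Proposition 5 shows that this is unavoidable.

**Related literature.** The discrete theory is due to Williams (1977), Daly and Zachary (1978), and McFadden (1981). Börsch-Supan (1990) and Koning and Ridder (2003) study its local form, and Bhattacharya (2021, 2025) introduces income effects. Our Lemma 2 is a local version of the classical result for three alternatives. McFadden and Richter (1990), McFadden (2005), and Kitamura and Stoye (2018) give global revealed preference characterizations, which quantify over collections of budgets and rational choice patterns.

For several divisible goods, Dette, Hoderlein, and Neumeyer (2016) restrict quantiles of linear combinations of demand, and Maes and Malhotra (2024) restrict their moments. Kono (2025) and Gunsilius and Sithole (2025) study Slutsky symmetry. These papers allow income effects and work with first derivatives. The technique of recovering averages of individual derivatives from derivatives of moments appears in Hoderlein (2011) and in Gauthier, Maes, and Malhotra (2023, Lemma 1). We apply it at second order.

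Several mathematical ingredients are borrowed. The determinant identity is the linearized Gauss equation, also known as the very weak Hessian (Iwaniec, 2001; Lewicka and Pakzad, 2017). Lionheart (2020) makes a related use of second moments in tomography. Lemma 5 is a continuum version, with bounded weights, of the duality for cable webs in Bouchitté et al. (2019). The branching example in Proposition 5 adapts an idea that Lavenant (2019) uses for measure-valued maps.

**Outline of the paper.** Section 2 sets out the model and the two conditions. Section 3 proves the characterization. Section 4 shows that the curvature condition is not redundant, describes how it depends on the number of goods, and rules out a global version. Section 5 concludes. Three proofs are deferred to the appendix.

## 2. Framework

**Setup and notation.** There are $d\ge2$ goods besides a numeraire. Bundles lie in a compact convex set $K\subset\mathbb R^d$ with nonempty interior, and prices lie in an open set $P\subset\mathbb R^d$. We write $\partial_i$ for the derivative in the $i$th argument and $C$ for a constant that may change from line to line.

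A type $\omega$ has a cost function $c^\omega:K\to\mathbb R\cup\{+\infty\}$ and chooses

$$
q^\omega(p)\in\operatorname*{arg\,max}_{q\in K}\ \{p\cdot q-c^\omega(q)\}.
$$

The maximum $\pi^\omega(p)$ is assumed finite. It is convex in $p$, and $q^\omega(p)$ is a subgradient. For a firm, $q^\omega$ is net supply. For a quasilinear consumer, $-c^\omega$ is utility and $-p$ is the price vector.

**Rationalizability.** The data are probability measures $(\mu_p)_{p\in P}$ on $K$. They are *rationalizable* on an open set $U$ if there is a probability space of types, with optimal choices jointly measurable in $(\omega,p)$, such that $q^\omega(p)$ has law $\mu_p$ for every $p\in U$. They are *locally rationalizable* at $p_0$ if this holds on a neighborhood of $p_0$.

**Assumption 1.** Each $\mu_p$ has a positive density $\rho(p,\cdot)$ on $K$. The function $\rho$ and its price derivatives of all orders are continuous on $P\times K$.

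**Monotone transformations.** A *monotone field* is a $C^1$ map $F$ from a neighborhood of $K$ to $\mathbb R^d$ such that

$$
\mathcal E_F(a,b):=(F(a)-F(b))\cdot(a-b)\ge0\qquad\text{for all }a,b\in K .
$$

Define

$$
\mathcal D_p(F):=\operatorname{div}_p\!\int F\,d\mu_p,\qquad
\mathcal V_p(F):=\tfrac12\iint\mathcal E_F\,d\mu_p\,d\mu_p .
$$

The second quantity equals $\sum_i\operatorname{Cov}(q_i,F_i(q))$ under $\mu_p$.

**Moments and curvature.** Let $m(p):=\int q\,d\mu_p$ and $M(p):=\int qq^\top d\mu_p$. For a symmetric matrix function $M$, put

$$
\mathcal R[M]_{ijkl}:=\tfrac12\big(\partial_i\partial_lM_{jk}+\partial_j\partial_kM_{il}-\partial_i\partial_kM_{jl}-\partial_j\partial_lM_{ik}\big).\tag{1}
$$

The curvature of the data is $R(p):=\mathcal R[M](p)$. The operator $\mathcal R$ annihilates $v\nabla\psi^\top+\nabla\psi\,v^\top$ for any constant vector $v$ and function $\psi$. Hence, when $m$ is a gradient, translating all bundles leaves $R$ unchanged.

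The tensor $R(p)$ belongs to the space $\mathcal A$ of algebraic curvature tensors, defined by

$$
R_{ijkl}=-R_{jikl}=R_{klij},\qquad R_{ijkl}+R_{iklj}+R_{iljk}=0 .
$$

Write $(v\wedge w)_{ij}:=v_iw_j-v_jw_i$. Let $\mathcal C\subset\mathcal A$ be the set of finite sums of tensors $(v\wedge w)\otimes(v\wedge w)$. It is a closed convex cone, because it is generated by a compact set of tensors with unit trace. It spans $\mathcal A$, because a curvature tensor is determined by its sectional curvatures. Interiors are taken in $\mathcal A$.

**The two conditions.** At a price $p$, we consider:

- **(C1)** $\mathcal D_p(F)\ge0$ for every monotone field $F$. The condition is *strict* if there is $\kappa>0$ with $\mathcal D_p(F)\ge\kappa\,\mathcal V_p(F)$ for every monotone field.
- **(C2)** $R(p)\in\mathcal C$. The condition is *strict* if $R(p)\in\operatorname{int}\mathcal C$.

A *rigid* field is $F(q)=v+Aq$ with $A$ skew-symmetric. Both $F$ and $-F$ are then monotone, so (C1) implies that $Dm(p)$ is symmetric. The fields $F(q)=v\,\phi(v\cdot q)$ with $\phi$ increasing give the restrictions of Dette, Hoderlein, and Neumeyer (2016) without income effects. For $d=2$, (C2) is the single inequality $R_{1212}\ge0$.

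## 3. Characterization

We first show that both conditions are necessary. We then construct a population from suitable rates of switching between bundles, and finally derive such rates from (C1).

### 3.1 Curvature of the second moments

**Lemma 1.** *Let $\pi$ be smooth and convex, with gradient $q$ taking values in $K$ and Hessian $S$. Then $\operatorname{div}F(q)\ge0$ for every monotone field $F$, and*

$$
\mathcal R[qq^\top]=S\wedge S\in\mathcal C,\qquad\text{where }(S\wedge S)_{ijkl}:=S_{ik}S_{jl}-S_{il}S_{jk}.
$$

*Proof.* We have $\operatorname{div}F(q)=\operatorname{tr}(DF(q)S)$. This is nonnegative because $S$ and the symmetric part of $DF$ are positive semidefinite. Next, with subscripts denoting derivatives,

$$
\partial_i\partial_l(\pi_j\pi_k)=\pi_{ijl}\pi_k+\pi_j\pi_{ikl}+\pi_{ij}\pi_{kl}+\pi_{ik}\pi_{jl}.
$$

Expand the other three terms of (1) in the same way. The third derivatives and the products $\pi_{ij}\pi_{kl}$ cancel, leaving $S\wedge S$. Finally, if $S=\sum_r s_rs_r^\top$, then $S\wedge S=\sum_{r<t}(s_r\wedge s_t)\otimes(s_r\wedge s_t)$. ∎

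**Proposition 1.** *Under Assumption 1, if the data are rationalizable on $U$, then (C1) and (C2) hold at every $p\in U$.*

*Proof.* Each $q^\omega$ equals $\nabla\pi^\omega$ almost everywhere. Its mollification $q^\omega_\varepsilon$ is the gradient of a smooth convex function, takes values in $K$, and converges to $q^\omega$ locally in $L^1$.

Apply Lemma 1 to $q_\varepsilon^\omega$ and integrate against a nonnegative $\chi\in C_c^\infty(U)$. Move all derivatives onto $\chi$, take expectations, and let $\varepsilon\to0$. Since $\mathcal C$ is closed and convex, bounded convergence gives

$$
\int\chi\,\mathcal D_p(F)\,dp\ge0,\qquad\int\chi\,R(p)\,dp\in\mathcal C .
$$

Letting $\chi$ concentrate at a point proves the claim. ∎

**Remark 1.** If types are smooth and derivatives pass through expectations, then $R=\mathbb E[S^\omega\wedge S^\omega]$. When $S_{22}^\omega>0$, the ratio $R_{1212}/\partial_2m_2$ is the $S_{22}^\omega$-weighted average of

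$$
S_{11}^\omega-(S_{12}^\omega)^2/S_{22}^\omega .
$$

This is the own-price response of good 1 when the quantity of good 2 is held fixed. Cross sections thus identify an average response under rationing, even though no agent is rationed.

### 3.2 Construction of a population

Normalize $p_0=0$ by absorbing $p_0\cdot q$ into costs. This subsection does not use Assumption 1. We require only that $\mu$ be a probability measure on $K$ that dominates a positive multiple of Lebesgue measure on some ball.

Call a Borel function $h(p,a)$, defined for $p$ near $0$ and $a\in K$, *admissible* if:

- it is smooth in $p$, and each price derivative, including $h$ itself, is bounded;
- its mass $\int h\,d\mu$ is constant in $p$;
- its first moment $\int a\,h\,d\mu$ has a symmetric Jacobian.

Its curvature is $\mathcal R[\int aa^\top h\,d\mu]$ at $p=0$. The homogeneous terms in the Taylor expansion of an admissible function are admissible.

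**Three alternatives.** A *surplus function* is a $C^3$ function $G:\mathbb R^3\to\mathbb R$ for which $\partial_0G+\partial_1G+\partial_2G$ is constant. We call this constant its mass. For a triple $z=(a_0,a_1,a_2)\in K^3$, define the signed measure

$$
N_p(z,G):=\sum_{i=0}^2\partial_iG(p\cdot a_0,p\cdot a_1,p\cdot a_2)\,\delta_{a_i}.
$$

Its mass is constant in $p$, and its first moment is a gradient. The next lemma says when it describes the choices of a population.

**Lemma 2.** *Given $0<\alpha\le\beta$, the following holds for all sufficiently small $\delta>0$. Suppose that on $Q_\delta:=\{u:|u_1-u_0|\le\delta,\ |u_2-u_0|\le\delta\}$ a surplus function satisfies*

$$
\partial_iG\ge\alpha,\qquad \alpha\le-\partial_i\partial_jG\le\beta\quad(i\ne j),\qquad 0\le\partial_0\partial_1\partial_2G\le\beta .\tag{2}
$$

*Then there is a positive measure on cost vectors $(c_0,c_1,c_2)$, possibly with infinite entries, with the following property. At each interior point $u$ of $Q_\delta$, ties have measure zero, and the mass of agents for whom $i$ maximizes $u_i-c_i$ is $\partial_iG(u)$. This measure depends measurably on $G$.*

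*Proof.* See Appendix A.1. ∎

**Switching between pairs.** The next lemma represents linear terms, and quadratic terms without curvature, as flows between two bundles.

**Lemma 3.** *Let $n\in\{1,2\}$ and let $h(p,a)=\langle H(a),p^{\otimes n}\rangle$ be admissible, with $H(a)$ a symmetric tensor. If $n=2$, suppose that $h$ has zero curvature. Then there is a Borel function $w$ with $w(b,a)=(-1)^{n+1}w(a,b)$ and $\sup|w|\le C\sup|H|$ such that, for $\mu$-almost every $a$,*

$$
h(p,a)=\int w(a,b)\,\big((a-b)\cdot p\big)^n\,\mu(db).
$$

*The constant depends only on $\mu$ and $K$.*

*Proof.* For a square-integrable field $T$ of symmetric $n$-tensors, set

$$
w_T(a,b):=\langle T(a)-T(b),(a-b)^{\otimes n}\rangle,\qquad
LT(a):=\int w_T(a,b)\,(a-b)^{\otimes n}\,\mu(db).
$$

The function $w_T$ has the required symmetry, so it suffices to solve $LT=H$ with $T$ bounded. Exchanging $a$ and $b$ gives

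$$
\int\langle LT,T'\rangle\,d\mu=\tfrac12\iint w_Tw_{T'}\,d\mu\,d\mu .
$$

Thus $L$ is self-adjoint on $L^2(\mu)$, and its kernel consists of the fields with $w_T=0$ almost everywhere.

Write $LT(a)=V(a)T(a)-BT(a)$, where $B$ collects the term in $T(b)$. The matrix $V(a)$ is polynomial in $a$. It is positive definite for every $a\in\mathbb R^d$, because a nonzero polynomial cannot vanish on a ball. The operator $B$ has finite rank and its range consists of polynomials. Hence $L$ is Fredholm, and its range is the orthogonal complement of its kernel.

A field in the kernel agrees almost everywhere with $V^{-1}BT$, which is real analytic. For this version, $w_T$ vanishes on a product of balls and therefore everywhere. Thus $\langle T(a+tv),v^{\otimes n}\rangle$ does not depend on $t$, so $T$ is a Killing tensor of Euclidean space. It is classical that $\langle T(a),v^{\otimes n}\rangle$ is then a homogeneous polynomial of degree $n$ in the quantities $v_i$ and $a_iv_j-a_jv_i$ (Thompson, 1986).

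Now pair $H$ with each such monomial.

- A monomial with no factor $a_iv_j-a_jv_i$ gives a multiple of a derivative of the mass of $h$.
- A monomial with one such factor gives a multiple of the skew part of the Jacobian of the first moment, differentiated once if $n=2$.
- A monomial with two such factors gives a multiple of the curvature (1).

All of these vanish. Hence $LT=H$ has a solution with $\|T\|_{L^2}\le C\|H\|_{L^2}$. The identity $T=V^{-1}(H+BT)$ gives the uniform bound. ∎

**Higher-order terms.** To absorb the rest of the Taylor expansion, we use a fixed family of triples. Translate bundles so that the ball on which $\mu$ dominates Lebesgue measure is $B(0,3s)$. Let $\ell$ be a bounded density, with respect to $\mu$, of Lebesgue measure restricted to that ball.

Fix a smooth probability density $\phi$ supported in $B(0,s/2)$ and a number $t\in(0,\frac12]$ with $t\max_K|a|\le s$. Define

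$$
z(e,a,b):=\Big(a,\ \frac b{1-t},\ b+ta+se\Big).
$$

Let $\Lambda$ be the law of $(e,a,b)$ when $e$ is uniform on the unit sphere, $a\sim\mu$, and $b\sim\phi$, independently. Each coordinate of $z$ has a bounded density with respect to $\mu$, and

$$
a_2-(1-t)a_1-ta_0=se.\tag{3}
$$

**Lemma 4.** *The number $t$ can be chosen so that the following holds. Let $r$ be admissible and vanish at $p=0$ together with its first two price derivatives. For every small $\varepsilon>0$, there are surplus functions $G^\varepsilon_{e,a}$ of mass zero, measurable in $(e,a)$, such that*

$$
\int N_p\big(z(e,a,b),G^\varepsilon_{e,a}\big)\,d\Lambda=r(p,\cdot)\,\mu\qquad\text{for }|p|<\varepsilon .
$$

*Their derivatives of orders one, two, and three are uniformly bounded by $C\varepsilon$.*

*Proof.* *Step 1: one direction.* For a bounded Borel function $\theta$, let $A_e\theta$ be the $\mu$-density of

$$
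\iint\theta(a)\big[\delta_{a_2}-(1-t)\delta_{a_1}-t\delta_{a_0}\big]\,\mu(da)\,\phi(b)\,db .
$$

By (3), it has mass zero and first moment $se\int\theta\,d\mu$. Explicitly,

$$
A_e\theta(q)=-t\theta(q)+\ell(q)\int\theta(a)\big[\phi(q-ta-se)-(1-t)^{d+1}\phi((1-t)q)\big]\mu(da).
$$

Let $X$ be the space of bounded Borel functions that are $\mu$-orthogonal to affine functions, with the supremum norm. The operator $A_e$ maps $X$ into itself. For $\theta\in X$, a Taylor expansion of $\phi$ gives

$$
\|A_e\theta+t\theta\|\le Ct^2\|\theta\|,
$$

with $C$ independent of $t$ and $e$. Fix $t$ so that $Ct\le\frac12$. A Neumann series then inverts $A_e$ on $X$, uniformly and measurably in $e$.

If $h$ is bounded, with mass zero and first moment $\zeta e$ for a scalar $\zeta$, put

$$
J_eh:=\frac\zeta s+A_e^{-1}\Big(h-\frac\zeta s\,A_e1\Big).
$$

The map $J_e$ is linear and uniformly bounded, and $A_eJ_eh=h$.

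*Step 2: plane waves.* The function $r_\varepsilon(p,a):=\varepsilon^{-3}r(\varepsilon p,a)$ has each price derivative bounded on $|p|\le2$, uniformly in small $\varepsilon$. Its mass is zero, and its first moment is $\nabla\Psi$ for a function with $\Psi(0)=0$.

Let $\bar a$ and $\Sigma$ be the mean and covariance of $\mu$, and set $\nu(a):=\Sigma^{-1}(a-\bar a)$. Take a smooth cutoff $\chi$ that equals one on $|p|\le1$ and is supported in $|p|<2$. The function

$$
\tilde r:=\chi\,(r_\varepsilon-\nabla\Psi\cdot\nu)+\nabla(\chi\Psi)\cdot\nu
$$

agrees with $r_\varepsilon$ on $|p|\le1$. It has mass zero and first moment $\nabla(\chi\Psi)$.

Its Fourier transform $\hat r(\xi,a)$ in $p$ therefore has mass zero and first moment parallel to $\xi$. It also satisfies $|\hat r|\le C(1+|\xi|)^{-d-3}$. Fourier inversion in polar coordinates gives

$$
\tilde r(p,a)=\int h(e,e\cdot p,a)\,de,\qquad
h(e,x,a):=c_d\operatorname{Re}\int_0^\infty\varrho^{d-1}\exp(i\varrho x)\,\hat r(\varrho e,a)\,d\varrho,
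$$

where $de$ is uniform and $c_d$ is a dimensional constant. The function $h(e,x,\cdot)$ has mass zero and first moment parallel to $e$. In the supremum norm, it is bounded and has two bounded continuous derivatives in $x$.

*Step 3: surplus functions.* Set $\theta(e,x,\cdot):=J_eh(e,x,\cdot)$ and

$$
G_{e,a}(u):=s\int_0^{(u_2-(1-t)u_1-tu_0)/s}\theta(e,x,a)\,dx .
$$

By (3),

$$
N_p(z,G_{e,a})=\theta(e,e\cdot p,a)\big[\delta_{a_2}-(1-t)\delta_{a_1}-t\delta_{a_0}\big].
$$

Its integral under $\Lambda$ is $\tilde r(p,\cdot)\mu$. The functions $G^\varepsilon_{e,a}(u):=\varepsilon^4G_{e,a}(u/\varepsilon)$ have the stated properties. ∎

We can now assemble the population.

**Proposition 2.** *Let $\mu_p=f(p,\cdot)\mu$ be probability measures, where $f$ is admissible and $f(0,\cdot)=1$. Suppose that $R(0)\in\operatorname{int}\mathcal C$ and that, for $\mu$-almost every $a$,*

$$
\nabla_pf(0,a)=\int w(a,b)(a-b)\,\mu(db),\tag{4}
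$$

*where $w$ is symmetric, Borel, and bounded between two positive constants. Then the data are locally rationalizable at $0$, by types that each choose among at most three bundles.*

*Proof.* *Step 1: a reserve.* Let $G^*(u):=\log\sum_i\exp(u_i)$, and let $f^*(p,\cdot)$ be the $\mu$-density of $\int N_p(z,G^*)\,d\Lambda$. It is admissible. For a small $\gamma>0$, expand

$$
f-\gamma f^*=f_0+f_1+f_2+r,
$$

where $f_n$ is homogeneous of degree $n$ in $p$ and $r$ is the Taylor remainder. Fix $\gamma$ so small that the following three properties hold.

1. The constant term satisfies $f_0\ge\frac12$.
2. The linear term is $f_1(p,a)=\int w_1(a,b)\,(a-b)\cdot p\,\mu(db)$, with $w_1$ symmetric and bounded between positive constants.
3. The curvature $R'$ of $f_2$ lies in $\operatorname{int}\mathcal C$.

The second property follows from (4) and Lemma 3, applied to the linear term of $f^*$.

*Step 2: the curvature.* Let $G^\triangle(u):=-\frac12(u_1-u_0)^2(u_2-u_0)$, so that $\partial_0\partial_1\partial_2G^\triangle=1$. Write $v_i=a_i-a_0$ and $\sigma_z=v_1\wedge v_2$. Up to terms annihilated by $\mathcal R$, the second moment of $N_p(z,G^\triangle)$ is

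$$
-(p\cdot v_1)(p\cdot v_2)\,v_1v_1^\top-\tfrac12(p\cdot v_1)^2\,v_2v_2^\top .
$$

Substitution in (1) shows that its curvature is $\frac12\sigma_z\otimes\sigma_z$.

The tensors $\frac12\int\tau(z)\,\sigma_z\otimes\sigma_z\,d\mu^{3}$, with $\tau\ge0$ bounded and Borel, form a convex cone. Its closure is $\mathcal C$, as one sees by concentrating $\tau$ near triples in the ball. A convex set in finite dimension contains the interior of its closure. Hence some such $\tau$ represents $R'$.

Let $f^\tau$ be the $\mu$-density of $\int N_p(z,\tau(z)G^\triangle)\,d\mu^3$. Then $f_2-f^\tau$ is quadratic and admissible, with zero curvature. Lemma 3 represents it by a bounded antisymmetric function $w_2$.

*Step 3: the polynomial part.* Define

$$
G_z(u):=\frac13\sum_if_0(a_i)u_i+\frac1{12}\sum_{i<j}w_1(a_i,a_j)(u_i-u_j)^2+\frac16w_2(a_0,a_1)(u_0-u_1)^3+\tau(z)G^\triangle(u).
$$

Under $\mu^3$, the four terms generate the densities $f_0$, $f_1$, $f_2-f^\tau$, and $f^\tau$, respectively. Applying Lemma 4 to $r$, we obtain, for $|p|<\varepsilon$,

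$$
\mu_p=\int N_p(z,G_z)\,d\mu^3+\int N_p\big(z,\gamma G^*+G^\varepsilon_{e,a}\big)\,d\Lambda .\tag{5}
$$

*Step 4: positivity.* On $Q_\delta$, uniformly in $z$,

$$
\partial_iG_z\ge\tfrac16-O(\delta),\qquad-\partial_i\partial_jG_z=\tfrac16w_1(a_i,a_j)+O(\delta),\qquad\partial_0\partial_1\partial_2G_z=\tau(z).
$$

For $\gamma G^*+G^\varepsilon_{e,a}$, the same three quantities equal $\gamma/3$, $\gamma/9$, and $2\gamma/27$, up to $O(\delta+\varepsilon)$.

Thus all surplus functions in (5) satisfy (2) with common constants once $\delta$ and $\varepsilon$ are small. Take also $\varepsilon\operatorname{diam}K<\delta$. Lemma 2 turns each integrand into a positive measure of types who choose among the bundles in $z$. These measures do not depend on $p$. Their mixture has mass one and generates $\mu_p$ for every $|p|<\varepsilon$. ∎

### 3.3 Local rationalizability

It remains to obtain the switching rates in (4) from the observable inequality.

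**Lemma 5.** *Under Assumption 1, suppose that (C1) is strict at $0$. Then (4) holds for $\mu=\mu_0$ and $f=\rho(p,\cdot)/\rho(0,\cdot)$, with $w$ symmetric and bounded between two positive constants.*

*Proof.* See Appendix A.2. ∎

**Theorem 1.** *Let Assumption 1 hold.*

1. *If the data are locally rationalizable at $p_0$, then near $p_0$ the matrix $Dm$ is symmetric and (C1) and (C2) hold.*
2. *If $Dm$ is symmetric near $p_0$ and (C1) and (C2) are strict at $p_0$, then the data are locally rationalizable at $p_0$.*

*Proof.* The first part is Proposition 1. For the second, symmetry of $Dm$ makes $f$ admissible, so Lemma 5 and Proposition 2 apply. ∎

The gap between weak and strict inequalities has an exact description. Let

$$
\lambda_p(dq)\propto\exp\big((p-p_0)\cdot q\big)\,\mu_{p_0}(dq)
$$

be the continuous logit family through $\mu_{p_0}$.

**Corollary 1.** *Let Assumption 1 hold, with $Dm$ symmetric near $p_0$. Then (C1) and (C2) hold at $p_0$ if and only if $(1-\gamma)\mu_p+\gamma\lambda_p$ is locally rationalizable at $p_0$ for every $\gamma\in(0,1)$.*

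*Proof.* Let $\psi$ be the logarithm of the normalizing constant of $\lambda_p$. The logit family has mean $\nabla\psi$ and second moment $\nabla\psi\nabla\psi^\top+D^2\psi$. At $p_0$, it satisfies $\mathcal D(F)=\mathcal V(F)$. Since $\mathcal R[D^2\psi]=0$, Lemma 1 shows that its curvature is $\Sigma\wedge\Sigma$, where $\Sigma$ is the covariance of $\mu_{p_0}$.

We have $\Sigma\wedge\Sigma=\frac12\mathbb E[(v\wedge w)\otimes(v\wedge w)]$ for independent $v,w\sim N(0,\Sigma)$. Every nonzero linear functional on $\mathcal A$ that is nonnegative on $\mathcal C$ is therefore positive at $\Sigma\wedge\Sigma$. Hence $\Sigma\wedge\Sigma\in\operatorname{int}\mathcal C$.

Both $\mathcal D$ and $R$ are linear in the data, and mixing leaves $\mu_{p_0}$ unchanged. The weak conditions for the data thus give the strict conditions for each mixture, and Theorem 1 applies. For the converse, apply Proposition 1 to the mixtures and let $\gamma\to0$. ∎

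**Remark 2.** With $d+1$ indivisible alternatives, rationality imposes sign restrictions on derivatives of every order up to $d$. With $d$ divisible goods, the hierarchy stops at order two. Once (C1) and (C2) are strict, derivatives of order three and higher are restricted only by the symmetry of $Dm$.

**Remark 3.** Proposition 2 allows $\mu$ to have atoms and mass on faces of $K$, so it accommodates corner solutions. Its types can also be given finite convex costs, by setting $c^\omega(q)=\sup_{|p|<\varepsilon}\{p\cdot q-\pi^\omega(p)\}$. We do not claim that they can be made smooth.

## 4. Further results and extensions

### 4.1 First-order conditions are not sufficient

The following example isolates the role of curvature. On $K=[-1,1]^2$, and for $p$ near zero, let

$$
\rho(p,q)=\tfrac14\big(1+p\cdot q+\vartheta\,p_1p_2q_1q_2\big).
$$

Neither the mean $m(p)=p/3$ nor the marginal distribution of either good depends on $\vartheta$.

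**Proposition 3.** *For every $\vartheta$, (C1) is strict at all prices near $0$. If $\vartheta>0$, the data are locally rationalizable at $0$. If $\vartheta<0$, they are not rationalizable on any nonempty open set.*

*Proof.* With $\mu$ uniform, $\mathcal D_p(F)=\int F\cdot g_p\,d\mu$, where $g_p(q)=q+\vartheta q_1q_2(p_2,p_1)$. The first term has the representation (4) with $w=1$. The second is orthogonal to rigid fields and is $O(|p|)$.

By Lemma 3, $g_p$ has such a representation with $w\ge\frac12$ for small $p$. Hence

$$
\mathcal D_p(F)=\tfrac12\iint w\,\mathcal E_F\,d\mu\,d\mu\ge\tfrac12\mathcal V_0(F),
$$

which dominates a positive multiple of $\mathcal V_p(F)$. Finally, $M_{11}=M_{22}=1/3$ and $M_{12}=\vartheta p_1p_2/9$, so $R_{1212}=\vartheta/9$. Theorem 1 gives both conclusions. ∎

### 4.2 The number of goods

We may view $R$ as a symmetric matrix whose rows and columns are indexed by pairs $i<j$. A set has a *semidefinite representation* if it is a linear projection of the solution set of a linear matrix inequality.

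**Proposition 4.** *For $d\le4$, (C2) holds if and only if $R$ is positive semidefinite, and it is strict if and only if $R$ is positive definite. For $d\ge5$, the cone $\mathcal C$ has no semidefinite representation. In particular, positive semidefiniteness of $R$ is then not sufficient for (C2).*

*Proof.* Every element of $\mathcal C$ is positive semidefinite. Conversely, write a positive semidefinite $R\in\mathcal A$ as $\sum_r\sigma_r\otimes\sigma_r$ with $\sigma_r$ skew-symmetric. For $d\le3$, each $\sigma_r$ has the form $v\wedge w$.

For $d=4$, it has this form exactly when

$$
\operatorname{Pf}(\sigma_r):=(\sigma_r)_{12}(\sigma_r)_{34}-(\sigma_r)_{13}(\sigma_r)_{24}+(\sigma_r)_{14}(\sigma_r)_{23}=0 .
$$

The cyclic identity defining $\mathcal A$ gives $\sum_r\operatorname{Pf}(\sigma_r)=0$. If two terms have opposite signs, a rotation of that pair makes one Pfaffian zero and leaves $R$ unchanged. Repeating this step, as in Sturm and Zhang (2003), proves $R\in\mathcal C$. The claim about strictness follows because the identity matrix belongs to $\mathcal A$.

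The dual of $\mathcal C$ in $\mathcal A$ is the cone of curvature tensors with nonnegative sectional curvature. For $d\ge5$, that cone has no semidefinite representation (Bettiol, Kummer, and Mendes, 2021, Theorem A). Duality preserves the existence of such representations, so $\mathcal C$ has none. ∎

This complexity is present in admissible data. Take $\mu$ uniform and $f=1+p\cdot(a-\bar a)+f^\tau$, with $f^\tau$ as in the proof of Proposition 2 but with $\tau$ continuous and of arbitrary sign. Then $Dm$ is symmetric, (C1) is strict at zero, and $R(0)$ ranges over all of $\mathcal A$.

### 4.3 Failure of a global version

One might hope that the conditions of Theorem 1, imposed at every price, would yield a single population on the whole price domain. They do not, even when that domain is convex.

**Proposition 5.** *For $d=2$, there are data on a disc $P$ that satisfy Assumption 1 and satisfy (C1) and (C2) strictly at every price, but are not rationalizable on $P$.*

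*Proof.* See Appendix A.3. ∎

By Theorem 1, these data are locally rationalizable everywhere. No test that examines each price only through an arbitrarily small neighborhood can therefore characterize global rationalizability.

## 5. Conclusion

Without income effects, the local content of maximization for several divisible goods consists of a first-order law of demand and a curvature condition on second moments. Up to strictness, nothing else is required. The curvature condition uses only two moments, and for up to four goods it asks only that a matrix be positive semidefinite. Natural next steps are statistical inference on this matrix and an extension to distributions whose support moves with prices.

## Appendix A. Deferred proofs

### A.1 Proof of Lemma 2

Put $x=u_1-u_0$, $y=u_2-u_0$, and $\Gamma(x,y)=G(0,x,y)$. The quantities $w_{ij}:=-\partial_i\partial_jG$ and $\tau:=\partial_0\partial_1\partial_2G$ are

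$$
w_{01}=\Gamma_{xx}+\Gamma_{xy},\quad w_{02}=\Gamma_{yy}+\Gamma_{xy},\quad w_{12}=-\Gamma_{xy},\quad\tau=-\partial_x\partial_y(\partial_x+\partial_y)\Gamma .
$$

Choose $\delta$ so that $4\delta^2\beta+8\delta\beta\le\alpha$.

First, give density $\tau(s,t)$ to the agents with costs $(0,s,t)$, for $(s,t)\in[-\delta,\delta]^2$. Their mass is at most $4\delta^2\beta$, and their total surplus is

$$
\Gamma^1(x,y)=\iint\max\{0,x-s,y-t\}\,\tau(s,t)\,ds\,dt .
$$

Extend $\tau$ by zero outside the square. Inside the square, the three rates $w_{ij}$ associated with $\Gamma^1$ are

$$
\int_0^\infty\tau(x,y+v)\,dv,\qquad\int_0^\infty\tau(x+v,y)\,dv,\qquad\int_0^\infty\tau(x-v,y-v)\,dv .
$$

Each lies in $[0,2\delta\beta]$. The rates $w'_{ij}$ associated with $\Gamma-\Gamma^1$ therefore lie in $[0,\beta]$.

Moreover, $\partial_x\partial_y(\partial_x+\partial_y)(\Gamma-\Gamma^1)=0$ inside the square in the sense of distributions. Hence $w'_{01}$ depends only on $x$, $w'_{02}$ only on $y$, and $w'_{12}$ only on $x-y$.

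Next, add three groups of agents:

- costs $(0,s,\infty)$, with density $w'_{01}(s)$ on $|s|<\delta$;
- costs $(0,\infty,s)$, with density $w'_{02}(s)$ on $|s|<\delta$;
- costs $(\infty,s,0)$, with density $w'_{12}(s)$ on $|s|<2\delta$.

Their mass is at most $8\delta\beta$, and their total surplus $\Gamma^2$ has exactly the rates $w'_{ij}$. Thus $\Gamma-\Gamma^1-\Gamma^2$ has zero Hessian.

It follows that the three choice masses still to be accounted for are constant. Each is at least $\alpha-4\delta^2\beta-8\delta\beta\ge0$. Assign them to agents with only one feasible alternative. Ties have measure zero at every $u$, and the explicit formulas give measurability. ∎

### A.2 Proof of Lemma 5

Translate bundles so that $\mu$ has mean zero. The origin is then interior to $K$. Put $g:=\nabla_pf(0,\cdot)$ and $h(a):=g(a)-\kappa a$. The function $h$ is continuous, and strictness of (C1) says that

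$$
\int F\cdot h\,d\mu\ge0\tag{6}
$$

for every monotone field.

*Step 1: (6) holds for every integrable $F$ with $\mathcal E_F\ge0$ almost everywhere on $K^2$.*

Extend $F$ by zero. Let $\eta$ be a smooth probability density supported in the interior of $K$, and set

$$
F_t(a):=\int F((1-t)a+tz)\,\eta(z)\,dz .
$$

This function is smooth. By Fubini's theorem, $\mathcal E_{F_t}\ge0$ almost everywhere on $K^2$, and hence everywhere on $K^2$. Since $F_t\to F$ in $L^1(K)$ as $t\to0$, the claim follows.

*Step 2: $n\cdot h(a)\ge0$ for every $a\in\partial K$ and every outer normal $n$ at $a$.*

Let $j$ be the gauge of $K$, which is convex and positively homogeneous, with $K=\{j\le1\}$. Let $j_\varepsilon$ be a mollification of $j$. For $\delta>0$ and small $\varepsilon$, the function $\Phi:=-\log(1+\delta-j_\varepsilon)$ is smooth near $K$ and satisfies $D^2\Phi\succeq\nabla\Phi\nabla\Phi^\top$.

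For $\chi\in C_c^\infty(\mathbb R^d)$, let $F(a):=\chi(a)^2\nabla\Phi(a)+\|\nabla\chi\|_\infty^2\,a$. This field is monotone, because

$$
v^\top DF\,v\ge\chi^2(v\cdot\nabla\Phi)^2+2\chi(v\cdot\nabla\Phi)(v\cdot\nabla\chi)+\|\nabla\chi\|^2_\infty|v|^2\ge0 .
$$

Apply (6) and let $\varepsilon\to0$ to obtain

$$
\int\frac{\chi^2\,h\cdot\nabla j}{1+\delta-j}\,d\mu\ge-C,
$$

with $C$ independent of $\delta$.

Write $a=rx$ with $r=j(a)$ and $x\in\partial K$. Then $da=r^{d-1}dr\,\varsigma(dx)$ for a finite measure $\varsigma$ on $\partial K$, and $\nabla j(rx)=\nabla j(x)$. Divide by $\log(1/\delta)$ and let $\delta\to0$. This gives

$$
\int_{\partial K}\chi^2\rho(0,\cdot)\,h\cdot\nabla j\,d\varsigma\ge0 .
$$

Since $\chi$ is arbitrary, $h\cdot\nabla j\ge0$ holds $\varsigma$-almost everywhere.

Now fix $a\in\partial K$, put $v=h(a)$, and let $\epsilon>0$. Continuity of $h$ and homogeneity give $v\cdot\nabla j\ge-\epsilon$ Lebesgue-almost everywhere near $a$. Hence $j(a)-j(a-tv)\ge-\epsilon t$ for small $t>0$. Every subgradient $n$ of $j$ at $a$ satisfies $t\,n\cdot v\ge j(a)-j(a-tv)$, so $n\cdot v\ge0$. Outer normals are nonnegative multiples of these subgradients.

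*Step 3: $h$ is a uniform limit of fields $h_w(a):=\int w(a,b)(a-b)\,\mu(db)$ with $w$ continuous, symmetric, and nonnegative.*

Suppose otherwise. The Hahn–Banach theorem gives a vector measure $\Xi$ on $K$ such that $\int h\cdot d\Xi<0$ and $\int h_w\cdot d\Xi\ge0$ for all such $w$. The latter inequalities mean that

$$
(a-b)\cdot\big[\Xi(da)\mu(db)-\mu(da)\Xi(db)\big]
$$

is a nonnegative measure on $K^2$.

Decompose $\Xi=F\mu+n\,\xi$, where $\xi$ is a positive measure carried by a $\mu$-null set $Z$. Restricting to $Z^c\times Z^c$ gives $\mathcal E_F\ge0$ almost everywhere.

Restricting to $Z\times Z^c$ shows that, for $\xi$-almost every $a$, we have $(a-b)\cdot n(a)\ge0$ for almost every $b$, and hence for all $b\in K$. Thus $n(a)$ is an outer normal at $a$. Steps 1 and 2 now give $\int h\cdot d\Xi\ge0$, a contradiction.

*Step 4: removal of the error.*

Both $h$ and $h_w$ are orthogonal to rigid fields. For $h$ this follows from (6), and for $h_w$ from the symmetry of $w$. Thus $p\cdot(h-h_w)$ is admissible.

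Choose $w$ so that $h-h_w$ is uniformly small. Lemma 3 gives $h-h_w=h_{w'}$ almost everywhere, with $w'$ symmetric and $|w'|\le\kappa/2$. The constant weight $\kappa$ represents the field $\kappa a$. Hence $g$ is represented by $\kappa+w+w'$, which is bounded and at least $\kappa/2$. ∎

### A.3 Proof of Proposition 5

Identify $\mathbb R^2$ with $\mathbb C$. Let $P=\{|p|<1/4\}$, and let $K$ be the closed unit disc. Consider the two-valued function

$$
\pi^\pm(p)=\tfrac12|p|^2\pm\tfrac25\operatorname{Re}p^{5/2}.
$$

Its branches have gradients $p\pm\bar p^{\,3/2}$ and Hessian eigenvalues $1\pm\frac32|p|^{1/2}$. They are therefore locally convex for $0<|p|<1/3$. Let $\nu_p$ put mass one half on each gradient.

**The local conditions.** The family $\nu_p$ has mean $p$. Its second moment is $C^2$, being the sum of $pp^\top$ and a term that is homogeneous of degree three and smooth away from zero. For every monotone field, $\int F\,d\nu_p$ is Lipschitz in $p$. Lemma 1 applies to each branch away from zero, so (C1) and (C2) hold on $|p|<1/3$ in the sense of distributions.

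Let $\nu^\varepsilon$ be the mollification of $\nu$ in both $p$ and $q$ at a small scale $\varepsilon$. Translations and averaging preserve both conditions. Set

$$
\mu^\varepsilon_p:=(1-\varepsilon)\nu_p^\varepsilon+\varepsilon\lambda_p,\qquad\lambda_p(dq)\propto\exp(p\cdot q)\,\mathbf 1_K(q)\,dq .
$$

This family satisfies Assumption 1. The computation in Corollary 1, together with $\mu_p^\varepsilon\le C_\varepsilon\lambda_p$, shows that both conditions are strict at every $p\in P$.

**Failure of rationalizability.** Suppose that $\mu^\varepsilon$ is rationalizable on $P$ along a sequence $\varepsilon\to0$. The normalized profit functions $\pi^\omega-\pi^\omega(0)$ belong to the compact set of convex 1-Lipschitz functions on $\overline P$ that vanish at zero. On this set, $\pi\mapsto\nabla\pi$ is continuous into $L^1(P)$.

A subsequence of their laws therefore converges to the law of a random convex function $\pi$ with

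$$
\mathbb E\int_P\varphi(p,\nabla\pi(p))\,dp=\int_P\int\varphi(p,q)\,\nu_p(dq)\,dp
$$

for every continuous $\varphi$ on $\overline P\times K$. Consequently, $\mathbb E\nabla\pi(p)=p$ almost everywhere. Also, almost surely, $\nabla\pi(p)\in\{p\pm\bar p^{\,3/2}\}$ almost everywhere.

By Alexandrov's theorem and the Lebesgue density theorem, the almost-everywhere Hessian of $\pi$ agrees with that of a branch. The absolutely continuous part of the measure $\Delta\pi$ is thus $2\,dp$. Its singular part is nonnegative, while $\mathbb E\Delta\pi=2\,dp$. Hence the singular part vanishes almost surely.

It follows that $\pi-\frac12|p|^2$ is harmonic. The function $(\partial_1-i\partial_2)(\pi-\frac12|p|^2)$ is then holomorphic on $P$, and its square is $p^3$. This is impossible, because the square of a nonzero holomorphic function has zeros of even order. Therefore $\mu^\varepsilon$ is not rationalizable on $P$ for any sufficiently small $\varepsilon$. ∎
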